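# Complex powers and the exact functional calculus in extended Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammann, Lauter, Nistor and Vasy proved that complex powers of positive elliptic operators stay in an extended Weyl algebra whose smoothing ideal is a submultiplicative Ψ\*-algebra. They asked to what extent the functional calculus with symbolic functions extends to this setting. We determine exactly which functions operate in all such algebras: they are the symbols that are analytic, with symbol bounds, at every scale $|x|^\rho$ with $\rho<1$. For differential operators of order $m$ on manifolds of bounded geometry, the exact threshold is $|x|^{1-1/m}\log|x|$. We also extend the complex powers theorem to non-self-adjoint systems, under a hypothesis on the Fréchet smoothing ideal that is both necessary and sufficient.

## 1. Introduction

### 1.1 Setting

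Let $V$ be a Euclidean vector bundle over a compact manifold with corners, or the tangent bundle of a manifold of bounded geometry. Let $S^s=S^s_{1,0}(V)$ and $S^\mu_{cl}$ be the usual Fréchet spaces of symbols and classical symbols. Fix $r\in S^1_{cl}$ with $r\ge1$ and $r(v)=|v|$ for $|v|\ge2$.

We consider the extended Weyl algebras of [ALNV], called Guillemin algebras in the journal version, whose smoothing ideal $J=\mathcal W^{-\infty}$ is Fréchet. The axioms are as follows.

* **(W1)** $J$ is a Fréchet $*$-algebra, continuously embedded in the bounded operators $\mathcal B(\mathcal H)$ on a Hilbert space. It contains an injective self-adjoint operator, so $\mathcal D=\operatorname{span}J\mathcal H$ is dense.
* **(W2)** $q$ is a linear map from $\bigcup_sS^s$ to operators on $\mathcal D$, with $q(1)=1$ and $q(a)$ symmetric for real $a$. The maps $q:S^{-\infty}\to J$ and $S^s\times J\to J$, $(a,T)\mapsto q(a)T$, are continuous.
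* **(W3)** There is a bilinear map $\mathcal P$ on symbols such that, on $S^s\times S^t$, the expression $q(a)q(b)-q(\mathcal P(a,b))$ is continuous into $J$ and $\mathcal P(a,b)-ab$ is continuous into $S^{s+t-1}$. Also $\mathcal P:S^\mu_{cl}\times S^\nu_{cl}\to S^{\mu+\nu}_{cl}$ is continuous.
* **(W4)** $q:S^{-d}\to\mathcal B(\mathcal H)$ is continuous for some $d$.

Put $W^s=q(S^s)+J$ and $W=\bigcup_sW^s$. We shall refer to three further conditions.

* **(inv)** If $T\in J$ and $1+T$ is invertible on $\mathcal H$, then $(1+T)^{-1}\in1+J$.
* **($\psi$)** Condition (inv) holds, and the topology of $J$ is given by submultiplicative seminorms.
* **($\sigma$)** A classical symbol $a$ with $q(a)\in J$ lies in $S^{-\infty}$.

Symbols and operators may be $N\times N$ matrices, and we omit $N$ from the notation. A symbol $a\in S^m$ is *elliptic* if $|a(v)^{-1}|\le C|v|^{-m}$ for large $|v|$. Every operator $q(a)+T$ with $T\in J$ is then called elliptic. It is *symmetric elliptic* if moreover $a=a^*$ and $T=T^*$.

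Spectra and functions of $A\in W$ are those of its closure. The statement $f(A)\in W^s$ refers to the restriction of $f(A)$ to $\mathcal D$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

### 1.2 Previous results

The main theorem of [ALNV] extends work of Seeley [Se] and Guillemin [Gu]. It is Theorem 7.9 in the arXiv version, whose numbering we use.

> Assume ($\sigma$) and ($\psi$). Let $A$ be classical of order $m\ge0$, elliptic and positive definite, with positive principal symbol. Then $A^z=q(r^{mz}u(z))+R(z)$, where $u:\mathbb C\to S^0_{cl}$ and $R:\mathbb C\to J$ are entire.

The introduction of [ALNV] asks "to what extent the functional calculus with symbolic functions" of Hassell and Vasy [HV] extends to these algebras. That calculus, like Strichartz's on closed manifolds [St], says that $f(A)$ is pseudodifferential of order $mk$ whenever $f\in S^k(\mathbb R)$.

Later results concern particular calculi or particular functions.

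* Complex powers have been constructed on Lie groupoids [Va], for operator-valued symbols [MXZ], and for non-self-adjoint operators on noncommutative tori [LP].
* Bilyj, Schrohe and Seiler [BSS] use spectral invariance to treat bounded holomorphic functions on a sector, on $\mathbb R^n$ and on closed manifolds.
* Non-analytic functions are treated for uniform operators on manifolds of bounded geometry [En], for operators on Sobolev scales [He], and in certain Schwartz algebras [Mo].
* Piazza and Posthuma [PP] study heat kernels in holomorphically closed algebras associated with proper group actions.

I know of no earlier answer to the question of [ALNV], and of no stronger complex powers theorem under its axioms.

### 1.3 New results

The first theorem removes self-adjointness, submultiplicativity and ($\sigma$) from the theorem of [ALNV]. The remaining condition (inv) is necessary.

**Theorem A.** *Assume (inv). Let $m\ge0$ and $A\in q(a)+J$, where $a\in S^m_{cl}$ has leading part $a_m$. Suppose that*
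$$\sup_{|v|=1,\ t\ge0}|(a_m(v)+t)^{-1}|<\infty,\qquad \operatorname{spec}A\cap(-\infty,0]=\emptyset .$$
*Then $A$ is sectorial and*
$$A^z=q(r^{mz}u(z))+R(z),$$
*where $u:\mathbb C\to S^0_{cl}$ and $R:\mathbb C\to J$ are entire. The leading part of $r^{mz}u(z)$ is $a_m^z$.*

*Conversely, if this conclusion holds in $W$ for one $m\geq 0$ and all such $A$, then (inv) holds.*

I do not know an example satisfying (inv) but not ($\psi$).

Our main results concern general functions of $A$. Let $\mathcal U^k$ be the set of $f\in S^k(\mathbb R)$ such that for every $\rho<1$ there is $C_\rho$ with
$$|f^{(n)}(x)|\le C_\rho^{\,n+1}\,n!\,\langle x\rangle^{k-\rho n}\qquad(n\ge0,\ x\in\mathbb R).$$

**Theorem B.** *Fix $m>0$, $k\in\mathbb R$ and a continuous function $f:\mathbb R\to\mathbb C$. The following are equivalent.*

1. *$f\in\mathcal U^k$.*
2. *$f(A)\in W^{mk}$ for every $W$ satisfying (inv) and every symmetric elliptic $A=q(a)+T$ of order $m$.*
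3. *$f(q(a))\in W^{mk}$ for every $W$ satisfying ($\sigma$) and ($\psi$) and every real scalar elliptic $a\in S^m_{cl}$.*

*In (2) one also has $f(A)-q(f(a))\in W^{mk-1+\epsilon}$ for all $\epsilon>0$.*

For differential operators the class is larger. We call $(W,A)$ a *geometric pair of order* $m\in\mathbb N$ if the following hold for some Riemannian manifold $Y$ of bounded geometry and some group $G$ of isometries, possibly trivial.

* $\mathcal H=L^2(Y)$, and $W$ satisfies (inv).
* For every $c>0$, $J$ contains the space $\mathcal K_c$ of $G$-invariant operators whose kernels lie in $C_b^\infty(Y\times Y)$ and vanish where $d(p,p')>c$.
* $A$ is a $G$-invariant, formally self-adjoint, uniformly elliptic differential operator of order $m$ with $C_b^\infty$ coefficients, and $A|_{\mathcal D}$ is a symmetric elliptic element of $W^m$.

Let $\mathcal L_m^k$ be the set of real-analytic $f\in S^k(\mathbb R)$ with the following property. For every $L$ there is $C_L$ such that, for $|x|\ge C_L$, the function $f$ extends holomorphically to the disc
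$$|z-x|<L\,|x|^{1-1/m}\log|x|$$
and is bounded there by $C_L|x|^k$. These classes decrease with $m$, and Cauchy's inequalities give
$$\mathcal U^k=\bigcap_m\mathcal L^k_m.\tag{1.1}$$

**Theorem C.** *A continuous function $f$ satisfies $f(A)\in W^{mk}$ for every geometric pair of order $m$ if and only if $f\in\mathcal L^k_m$. The same is true if one only admits algebras satisfying ($\sigma$) and ($\psi$).*

In particular, every nonzero $f\in C_c^\infty(\mathbb R)$ fails to operate in some algebra satisfying all the hypotheses of [ALNV]. The Schwartz function $\exp(ix-\langle x\rangle^{1/2})$ operates on all geometric pairs of order one, but not on all those of order two.

The last theorem shows that the whole obstruction comes from Schwartz functions.

**Theorem D.** *One has $S^k(\mathbb R)=\mathcal U^k+\mathcal S(\mathbb R)$.*

*Let $W$ satisfy (inv), and let $A$ be symmetric elliptic of order $m>0$. Then $f(A)\in W^{mk}$ for all $k$ and all $f\in S^k(\mathbb R)$ if and only if $g(A)\in J$ for all $g\in\mathcal S(\mathbb R)$. This holds whenever the topology of $J$ is given by the seminorms $T\mapsto\|XTX'\|$ with $X,X'\in W$, as it is for the Guillemin completions of [ALNV, §5].*

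## 2. Inverses and resolvents

By (W2), the kernel of $(a,T)\mapsto q(a)+T$ is closed in $S^s\oplus J$. So $W^s$ is a Fréchet space in the quotient topology. Its elements preserve $\mathcal D$ and have formal adjoints in $W^s$. The products $W^s\times W^t\to W^{s+t}$, $W^s\times J\to J$ and $J\times W^s\to J$ are continuous, and so is
$$S^s\times S^t\to W^{s+t-1},\qquad(a,b)\mapsto q(a)q(b)-q(ab).\tag{2.1}$$

Let $\chi_t(v)=\chi(|v|/t)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Then $\chi_t\to1$ in $S^\epsilon$ as $t\to\infty$, for every $\epsilon>0$.

We use the theorem of Banach and Waelbroeck [Wa]: *in a unital Fréchet algebra with an open group of units, inversion is continuous.* It does not require submultiplicative seminorms.

Parts (a) and (c) of the next lemma follow the proofs of [ALNV, 2.2 and 5.4].

**Lemma 1.**

(a) *$W^0$ embeds continuously in $\mathcal B(\mathcal H)$.*

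(b) *$J=\bigcap_sW^s$ as Fréchet spaces.*

(c) *Assume (inv). If $X\in W^0$ is elliptic and invertible on $\mathcal H$, then $X^{-1}\in W^0$. The units of $W^0$ form an open set, on which inversion is continuous.*

*Proof.* (a) Elements of $W^{-1}$ are bounded, by (W4) and iteration of $\|Xu\|^2\le\|X^*Xu\|\,\|u\|$. For real scalar $a\in S^0$ put $b=(C-a^2)^{1/2}$ with $C$ large. Then $q(a)^2+q(b)^2\in C+W^{-1}$, so $q(a)$ is bounded. Continuity follows from the closed graph theorem.

(b) Let $X\in\bigcap_sW^s$, and let $p$ be a continuous seminorm on $J$. The seminorm $p\circ q$ on $S^{-\infty}$ is dominated by a continuous seminorm of some $S^{-K}$. Write $X=q(a)+T$ with $a\in S^{-K-1}$. For $\delta=\chi_t-\chi_{t'}$ we have
$$q(\delta)X=q(\mathcal P(\delta,a))+\big[q(\delta)q(a)-q(\mathcal P(\delta,a))\big]+q(\delta)T .$$
As $t,t'\to\infty$, $\delta\to0$ in $S^1$. Hence the last two terms tend to $0$ in $J$, and $\mathcal P(\delta,a)\in S^{-\infty}$ tends to $0$ in $S^{-K}$. Thus $p(q(\delta)X)\to0$.

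So $q(\chi_t)X$ is Cauchy in $J$. It converges to $X$ in $W^1$, and therefore $X\in J$. The topologies agree by the open mapping theorem.

(c) If $T$ is a matrix over $J$ of small operator norm, Gaussian elimination and (inv) give $(1+T)^{-1}\in1+J$.

By (2.1), asymptotic summation of a Neumann series, and (b), there is $B\in W^0$ with $XB=1-E$ and $E\in J$. The norm closure of $W^0$ is a $C^*$-algebra, so it contains $X^{-1}$. We can therefore choose $Z\in W^0$ with $\|1-XZ\|$ as small as we wish. Then
$$X(B+ZE)=1-(1-XZ)E$$
is invertible in $1+J$, and so $X^{-1}\in W^0$.

The operators $1+q(e)+T$ with $\sup|e|<\frac12$ and $\|q(e)+T\|<1$ form a neighbourhood of $1$ in $W^0$. They are elliptic and invertible on $\mathcal H$. Hence the group of units is open, and the Banach–Waelbroeck theorem applies. ∎

Continuity of inversion was used to control resolvents along rays in [ALNV, 7.6] and [BSS]. We need a version that tolerates subpolynomial losses.

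**Lemma 2.** *Assume (inv). Let $m\ge0$, $a\in S^m$ and $A\in q(a)+J$. Let $\Gamma\subset\mathbb C$ be closed and unbounded. Suppose that $b_\lambda=(a-\lambda)^{-1}$ exists for $\lambda\in\Gamma$ and that*
$$b_\lambda=O(\langle\lambda\rangle^{\theta-1+\epsilon})\ \text{ in }S^{-\theta m}\qquad\text{for all }\theta\in[0,1],\ \epsilon>0.\tag{2.2}$$

(a) *Every large $\lambda\in\Gamma$ lies in the resolvent set of $A$, and $(A-\lambda)^{-1}=q(b_\lambda)U_\lambda$ with $U_\lambda\to1$ in $W^0$.*

(b) *Suppose that all of $\Gamma$ lies in the resolvent set. Then $(A-\lambda)^{-1}$ is continuous from $\Gamma$ to $W^{-m}$. The difference $(A-\lambda)^{-1}-q(b_\lambda)$ is continuous into $W^{-m-1}$, and*
$$(A-\lambda)^{-1}-q(b_\lambda)=O(\langle\lambda\rangle^{\theta-1+\epsilon})\ \text{ in }W^{-\theta m-1}\qquad\text{for all }\theta\in[0,1],\ \epsilon>0.\tag{2.3}$$

*Proof.* By (2.1),
$$E_\lambda:=(A-\lambda)q(b_\lambda)-1=Aq(b_\lambda)-q(ab_\lambda)=O(\langle\lambda\rangle^{\theta-1+\epsilon})\ \text{ in }W^{(1-\theta)m-1}.$$
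Choosing $\theta<1$ with $(1-\theta)m\le1$ shows that $E_\lambda\to0$ in $W^0$. The same holds for $q(b_\lambda)(A-\lambda)-1$. By Lemma 1, for large $\lambda$ the bounded operator $q(b_\lambda)(1+E_\lambda)^{-1}\in W^{-m}$ is a two-sided inverse of $A-\lambda$ on $\mathcal D$. It therefore inverts the closure. This proves (a).

Fix one such $\lambda_0$. For $\lambda\in\Gamma$, the operator $X_\lambda=(A-\lambda)(A-\lambda_0)^{-1}\in W^0$ is invertible on $\mathcal H$. It is elliptic, since it equals $q((a-\lambda)b_{\lambda_0})$ modulo $W^{-1}$. By Lemma 1(c), $(A-\lambda)^{-1}=(A-\lambda_0)^{-1}X_\lambda^{-1}$ is continuous into $W^{-m}$. By (a), it is $O(\langle\lambda\rangle^{\theta-1+\epsilon})$ in $W^{-\theta m}$.

Finally,
$$(A-\lambda)^{-1}-q(b_\lambda)=-(A-\lambda)^{-1}E_\lambda .$$
Here $E_\lambda=O(\langle\lambda\rangle^\epsilon)$ in $W^{-1}$, and $E_\lambda$ is continuous in that space by the resolvent identity for $b_\lambda$. ∎

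## 3. Proof of Theorem A

The axioms give no asymptotic expansion for $\mathcal P$, so the resolvent integral does not directly show that $A^z$ is classical. Like Guillemin [Gu], we construct a classical family from a functional equation. We use only the doubling equation $A^z=(A^{z/2})^2$. This requires no cocycle condition and no associativity of $\mathcal P$, which is why ($\sigma$) is not needed.

**Lemma 3.** *If $u:\mathbb C\to S^1$ is holomorphic and $u(z)\in S^0_{cl}$ for every $z$, then $u$ is holomorphic into $S^0_{cl}$.*

*Proof.* Let $\Theta$ be the Euler vector field of $V$, and put $\Theta_K=\prod_{0\le j<K}(\Theta+j)$. The space $S^0_{cl}$ and its topology are defined by the conditions
$$\Theta_Ku\in S^{-K+1/2}\qquad(K\ge0).$$
Indeed, on $|v|\ge1$ the kernel of $\Theta_K$ consists of sums of homogeneous functions of degrees $0,\dots,1-K$. Moreover, $\Theta+j$ has the right inverse $w\mapsto-\int_1^\infty w(sv)s^{j-1}ds$, which is continuous on symbols of any order less than $-j$.

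Let $p_{l,n}(w)$ be the supremum of $|v|^{|\beta|}|\partial_x^\gamma\partial_v^\beta w|$ over $|\gamma|+|\beta|\le l$ and $2^n\le|v|\le2^{n+1}$. The functions
$$\varphi_n(z)=n^{-1}\log_2p_{l,n}(\Theta_Ku(z))$$
are subharmonic and locally uniformly bounded above. For each $z$ they satisfy $\limsup_n\varphi_n(z)\le-K$. Under these hypotheses, Hartogs' lemma [Hö, Theorem 1.6.13] gives $\varphi_n\le-K+\frac12$ on any compact set for all large $n$.

So $\Theta_Ku$ is locally bounded in $S^{-K+1/2}$. By Cauchy's inequalities it is holomorphic into that space. ∎

**Step 1: the leading term.** By homogeneity and perturbation,
$$|(a+t)^{-1}|\le C(t+r^m)^{-1}\qquad(t\ge0)\tag{3.1}$$
for large $|v|$. Replace $a$ by $\chi_s+(1-\chi_s)a$ with $s$ large. This changes $q(a)$ by an element of $J$. It makes (3.1) true for all $v$, because where $\chi_s<1$ we have
$$\chi_s+(1-\chi_s)a+t=(1-\chi_s)\Big(a+\frac{t+\chi_s}{1-\chi_s}\Big).$$

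Differentiating $(a+t)^{-1}$ now gives (2.2) on $\Gamma=(-\infty,0]$, even with $\epsilon=0$. By Lemma 2, $\|(A+t)^{-1}\|\le C/(1+t)$. So $A$ is sectorial and invertible. Its powers satisfy the group law on $\mathcal D$, and
$$A^z=-\frac{\sin\pi z}{\pi}\int_0^\infty t^z(A+t)^{-1}dt\qquad(-1<\operatorname{Re}z<0);$$
see [Ha, Chapter 3]. The same formula holds for the pointwise matrix power $a^z$.

Put $\alpha=r^{-m}a\in S^0_{cl}$. By (3.1), there is a closed contour in $\mathbb C\setminus(-\infty,0]$ that surrounds the spectra of all $\alpha(v)$ and on which $(\lambda-\alpha)^{-1}$ is bounded in $S^0_{cl}$. Hence $a^z=r^{mz}\alpha^z$, with $\alpha^z$ entire in $S^0_{cl}$.

Let $\mathcal F^s$ be the space of functions on $\mathbb C$ that, for every real $t$, are holomorphic from $\{m\operatorname{Re}z+s<t\}$ to $W^t$. By Lemma 1(b), $\bigcap_s\mathcal F^s$ is the space of entire $J$-valued functions. We claim that
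$$A^z-q(a^z)\in\mathcal F^{-1}.\tag{3.2}$$
By (2.3), the integral for this difference converges locally uniformly in $W^{-\theta m-1}$ when $-1<\operatorname{Re}z<-\theta$. This gives the claim on the strip $-1<\operatorname{Re}z<0$. Near any other point, write $z=n+2w$ with $n\in\mathbb Z$ fixed and $w$ in the strip. Then use $A^z=A^n(A^w)^2$, the relation $A^n-q(a^n)\in W^{mn-1}$, and (2.1).

**Step 2: a classical solution of the doubling equation.** Let $\mathcal C^{-j}$ be the space of families $r^{mz}u(z)$ with $u:\mathbb C\to S^{-j}_{cl}$ entire. Then $q(\mathcal C^{-j})\subset\mathcal F^{-j}$. For $g\in\mathcal C^0$ with $g(0)=1$, put
$$h_g(z)=\tfrac12\mathcal P(g(z),1)+\tfrac12\mathcal P(1,g(z))-\mathcal P\big(g(z/2),g(z/2)\big).$$
By (W3) and Lemma 3, $h_g\in\mathcal C^0$. By bilinearity, $h_g(0)=h_g'(0)=0$.

For $g=a^z$ we have $h_g\in\mathcal C^{-1}$. Suppose that $g-a^z\in\mathcal C^{-1}$ and $h_g=r^{mz}\eta\in\mathcal C^{-j}$ for some $j\ge1$. If $e=r^{mz}u\in\mathcal C^{-j}$ and $u(0)=0$, then (W3) gives
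$$h_{g+e}\equiv r^{mz}(\eta+u-\mathcal T_\alpha u)\pmod{\mathcal C^{-j-1}},$$
where
$$(\mathcal T_\alpha u)(z)=\alpha^{z/2}u(z/2)+u(z/2)\alpha^{z/2}.$$
By induction on $n$,
$$(\mathcal T_\alpha^nu)(z)=\sum_{l=0}^{2^n-1}\alpha^{lz/2^n}\,u(z/2^n)\,\alpha^{(2^n-1-l)z/2^n}.\tag{3.3}$$
Since $\eta$ vanishes to second order at $0$, we have $\mathcal T_\alpha^n\eta=O(2^{-n})$ in $S^{-j}_{cl}$, locally uniformly in $z$. Thus $u_0=-\sum_{n\ge0}\mathcal T_\alpha^n\eta$ is entire, vanishes at $0$, and solves $u_0-\mathcal T_\alpha u_0=-\eta$.

With $w=u_0(1)$, the function
$$u_1(z)=\frac{d}{dt}\Big|_{t=0}(\alpha+tw)^z=\frac1{2\pi i}\oint\lambda^z(\lambda-\alpha)^{-1}w(\lambda-\alpha)^{-1}d\lambda$$
is entire in $S^{-j}_{cl}$. It satisfies $\mathcal T_\alpha u_1=u_1$, $u_1(0)=0$ and $u_1(1)=w$. Hence $e_j=r^{mz}(u_0-u_1)$ vanishes at $z=0$ and $z=1$, and $h_{g+e_j}\in\mathcal C^{-j-1}$.

Carry this out for $j=1,2,\dots$, and form the asymptotic sum
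$$g=a^z+\sum_{j\ge1}(1-\chi_{t_j})e_j,$$
with $t_j\to\infty$ fast enough that the summation is locally uniform in $z$. Then $g-a^z\in\mathcal C^{-1}$, $g(0)=1$, $g(1)=a$, and $h_g\in\bigcap_j\mathcal C^{-j}$.

Put $B(z)=q(g(z))$. By (W3), $H(z)=B(z)-B(z/2)^2$ is entire with values in $J$. It vanishes to second order at $0$.

**Step 3: comparison with $A^z$.** Let $R(z)=A^z-B(z)$. Then $R(0)=0$ and $R(1)\in J$, and $R\in\mathcal F^{-1}$ by (3.2). We show that $R\in\mathcal F^{-j}$ implies $R\in\mathcal F^{-j-1}$ for $j\ge1$. It will follow that $R$ is entire with values in $J$, as required.

Define $\mathcal T_A$ like $\mathcal T_\alpha$, with $A$ in place of $\alpha$. Then
$$R=\mathcal T_AR+K,\qquad K(z)=-R(z/2)^2-H(z).$$
Here $K/z^2\in\mathcal F^{-j-1}$ and $R/z\in\mathcal F^{-j}$. Iterating gives $R=\mathcal T_A^nR+\sum_{l<n}\mathcal T_A^lK$.

For $F\in\mathcal F^s$, the product $A^{z_1}F(z_2)A^{z_3}$ is holomorphic into $W^t$ on $\{m\operatorname{Re}(z_1+z_2+z_3)+s<t\}$. By (3.3), it follows that $\mathcal T_A^lK=O(2^{-l})$ locally uniformly, so $\sum_l\mathcal T_A^lK\in\mathcal F^{-j-1}$. It also follows that $\mathcal T_A^nR$ converges as a Riemann sum. With $X=R'(0)$, we obtain
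$$R(z)-z\int_0^1A^{sz}XA^{(1-s)z}\,ds\in\mathcal F^{-j-1}.\tag{3.4}$$

Fix $\epsilon>0$, and write $X\in q(x)+J$ with $x\in S^{-j+\epsilon}$. Evaluate (3.4) at $z=1$, and use $R(1)\in J$, (3.2) and (2.1). This gives
$$q(r^m\Phi x)\in W^{m-j-1+2\epsilon},\qquad\text{where }\Phi x=\int_0^1\alpha^sx\,\alpha^{1-s}ds .$$
The pointwise linear map $\Phi$ is the derivative of $\exp$ at $\log\alpha$. Its inverse is the derivative of $\log$ at $\alpha$, which has coefficients in $S^0$ by the contour formula. So each entry of $x$ is a linear combination of the entries of $r^m\Phi x$, with coefficients in $S^{-m}$.

By (2.1), $X\in W^{-j-1+2\epsilon}$. Since $\epsilon$ is arbitrary, (3.4) gives $R\in\mathcal F^{-j-1}$.

**Step 4: the converse.** Here we do not assume (inv). Let $U=1+T$, with $T\in J$, be invertible on $\mathcal H$. Put $\Lambda=1+q(r^{m/2})^2$ and $A=U^*\Lambda U$. This operator is classical, elliptic and positive definite, with positive leading symbol.

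It has a parametrix $B$ with $AB=1-E$ and $E\in J$. If $\xi\perp A\mathcal D$, then $\xi=E^*\xi\in\mathcal D$, so $(A\xi,\xi)=0$ and $\xi=0$. Thus $A$ has dense range. It is therefore essentially self-adjoint and satisfies the hypotheses on $A$ in the theorem.

If $A^{-1}\in W^{-m}$, then $U^{-1}=A^{-1}U^*\Lambda\in W^0$. Hence $U^{-1}=1-U^{-1}T\in1+J$. ∎

## 4. Theorem B: (1) implies (2)

Let $A=q(a)+T$ be symmetric elliptic of order $m>0$. Put $\kappa=\langle\lambda\rangle/|\operatorname{Im}\lambda|$. Then
$$|b_\lambda|=|(a-\lambda)^{-1}|\le C\kappa\,(\langle\lambda\rangle+r^m)^{-1}.$$
This follows from ellipticity where $r^m$ is much larger than $\langle\lambda\rangle$, and from $a=a^*$ elsewhere.

Each derivative of $b_\lambda$ is a sum of products $\pm b_\lambda(\partial^{\gamma_1}a)b_\lambda\cdots(\partial^{\gamma_l}a)b_\lambda$. So each seminorm of $b_\lambda$ in $S^{-\theta m}$ is $O(\kappa^n\langle\lambda\rangle^{\theta-1})$ for some $n$. Therefore (2.2) holds on any set where
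$$\kappa=O(\langle\lambda\rangle^\epsilon)\quad\text{for all }\epsilon>0.\tag{4.1}$$
Apply Lemma 2 to the sets $\{\kappa\le C\}$. It shows that $A$ is essentially self-adjoint and that $(A-\lambda)^{-1}$ is continuous from $\mathbb C\setminus\mathbb R$ to $W^{-m}$. It also gives $(A+i)^n-q((a+i)^n)\in W^{mn-1}$ for $n\in\mathbb Z$.

Let $f\in\mathcal U^k$. Multiplication by $(x+i)^n$ maps $\mathcal U^k$ onto $\mathcal U^{k+n}$, so we may assume $-1\le k<0$.

**The contour.** Put $\omega_j(x)=|x|^{1-1/j}$ for $j\ge1$. Choose large numbers $x_j$ with $x_{j+1}\ge2x_j$ such that, for $|x|\ge x_j$:

* $\omega_j(x)\le|x|$ and $|\omega_j'(x)|\le1$;
* $f$ extends holomorphically to the disc $|\lambda-x|<2\omega_j(x)$ and is bounded there by $|x|^k\log|x|$.

Let $\omega=\omega_j$ on $x_j\le|x|<x_{j+1}$, and let $\omega$ be a small positive constant on $|x|<x_1$. The extensions agree on overlaps, so $f$ is holomorphic near $\{|\operatorname{Im}\lambda|\le\omega(\operatorname{Re}\lambda)\}$. Let $\Gamma$ be the positively oriented boundary of this set.

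On $\Gamma$, condition (4.1) holds and $f=O(\langle\lambda\rangle^{k+\epsilon})$. The part of $\Gamma$ in $|\lambda|\le t$ has length $O(t)$. Cauchy's formula and the spectral theorem give the norm-convergent integral
$$f(A)=\frac i{2\pi}\int_\Gamma f(\lambda)(A-\lambda)^{-1}d\lambda.\tag{4.2}$$
The same formula for $f(a)$ converges in $S^0$. By (2.3), the integral for $f(A)-q(f(a))$ converges in $W^{-\theta m-1}$ whenever $0\le\theta<-k$. Hence $f(A)-q(f(a))\in W^{mk-1+\epsilon}$.

It remains to check that $f(a)\in S^{mk}$. On a shell $t\le|v|\le2t$ with $t$ large, the spectrum of $a_t=t^{-m}a$ lies in a fixed compact subset of $\mathbb R\setminus\{0\}$. So $f(a)=t^{mk}f_t(a_t)$, with $f_t$ bounded in $C_c^\infty(\mathbb R)$. Write
$$f_t(a_t)=\frac1{2\pi}\int\hat f_t(s)e^{isa_t}ds .$$
By Duhamel's formula, each derivative of $e^{isa_t}$ is bounded by a polynomial in $s$, with a factor $t^{-1}$ for each fibre derivative. This gives the symbol estimates. For bounded $|v|$ the same argument works without rescaling. ∎

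The implication (2)⇒(3) is trivial. We prove (3)⇒(1) in Section 7.

## 5. Proof of Theorem D

Let $f\in S^k(\mathbb R)$. Then $F(y)=f(\sinh y)(\cosh y)^{-k}$ lies in $C_b^\infty(\mathbb R)$. Take a Littlewood–Paley decomposition $F=\sum_{j\ge1}F_j$ with $\operatorname{supp}\hat F_j\subset[-2^j,2^j]$.

Since $\|F_j\|_\infty=O(2^{-nj})$ for all $n$, there are numbers $\lambda_j\ge j$ with $\lambda_j/j\to\infty$ and $\|F_j\|_\infty\le Ce^{-\lambda_j}$. Bernstein's inequalities give
$$|F_j(y+i\eta)|\le Ce^{-\lambda_j}e^{2^j|\eta|},\qquad\|F_j^{(n)}\|_\infty\le C2^{jn}e^{-\lambda_j}.$$
Put $\delta_j=(j\lambda_j)^{-1/2}\le1$, so that $j=o(1/\delta_j)$ and $1/\delta_j=o(\lambda_j)$. Define
$$\Psi_j(y)=\exp\big(-2^je^{-\delta_jy^2}\big),\qquad\widetilde F=\sum_jF_j\Psi_j .$$

Fix $0<\delta\le\frac12$, and let $|\eta|<\delta e^{-\delta|y|}$. Then $2|y\eta|\le1$, so $\operatorname{Re}e^{-\delta_j(y+i\eta)^2}\ge\frac12e^{-\delta_jy^2}$. Hence
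$$|(F_j\Psi_j)(y+i\eta)|\le Ce^{-\lambda_j}\exp\Big(2^{j-1}\big[e^{-\delta|y|}-e^{-\delta_jy^2}\big]\Big).$$
The bracket is nonpositive if $\delta_j|y|\le\delta$. Otherwise it is at most $e^{-\delta^2/\delta_j}=o(2^{-j})$. So $\widetilde F$ is bounded and holomorphic in this region.

For small $c>0$, the map $\operatorname{arsinh}$ sends each disc $|z-x|<c\langle x\rangle^{1-\delta}$ into the region. By Cauchy's inequalities, $f_1(x)=\langle x\rangle^k\widetilde F(\operatorname{arsinh}x)$ satisfies the derivative estimates in the definition of $\mathcal U^k$.

On the real line, $|\partial^ne^{-\delta_jy^2}|\le C_ne^{-\delta_jy^2/2}$. Therefore, for all $n$ and $l$,
$$e^{l|y|}\,\big|\partial^n\big(F_j(1-\Psi_j)\big)\big|\le C_n2^{j(n+1)}e^{-\lambda_j}e^{l|y|-\delta_jy^2/2}\le C_n2^{j(n+1)}e^{-\lambda_j+l^2/(2\delta_j)}.$$
The right side is summable in $j$. Thus $f-f_1\in\mathcal S(\mathbb R)$, and so $f_1\in\mathcal U^k$.

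The equivalence in Theorem D follows from this decomposition, Section 4 and Lemma 1(b).

For the last assertion, note that under its hypothesis the increasing norms $\|(A+i)^nT(A+i)^n\|$ define the topology of $J$. The operators $(A\pm i)^{-1}$ are norm limits of $q(\chi_t)(A\pm i)^{-1}\in J$. By Stone–Weierstrass, $h(A)$ lies in the norm closure of $J$ for every $h\in C_0(\mathbb R)$.

Given $g\in\mathcal S(\mathbb R)$, choose $T_n\in J$ with $\|T_n-(A+i)^{2n}g(A)\|\le1/n$. Then $(A+i)^{-n}T_n(A+i)^{-n}$ is Cauchy in $J$ and converges to $g(A)$. ∎

## 6. Theorem C: sufficiency

Let $(W,A)$ be a geometric pair of order $m$. We use the following standard facts of bounded geometry [Sh].

* $A$ is self-adjoint on $H^m(Y)$, which is also its maximal domain, and $\operatorname{dom}A^n=H^{mn}(Y)$.
* Interior elliptic estimates and Sobolev embeddings hold uniformly on small balls.
* An operator bounded from $H^{-n}$ to $H^n$ for all $n$ has a $C_b^\infty$ kernel. The converse holds for kernels supported within a fixed distance of the diagonal. Both statements come with the corresponding estimates.

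By Section 4, $A|_{\mathcal D}$ is essentially self-adjoint, so its closure is this realization of $A$. The inclusions $\mathcal K_c\subset J$ are continuous by the closed graph theorem.

Let $f\in\mathcal L_m^k$. By Theorem D and (1.1), we can write $f=f_1+(x+i)^ng$ with $f_1\in\mathcal U^k$, $n\in\mathbb N$ and $g\in\mathcal S(\mathbb R)\cap\mathcal L_m^{-2}$. By Section 4, it suffices to prove that $g(A)\in J$.

Construct $\Gamma$ for $g$ as in Section 4, now with $\omega_j(x)=j|x|^{1-1/m}\log|x|$. Then $g$ is integrable on $\Gamma$, formula (4.2) holds for $g$, and
$$\frac{|\operatorname{Im}\lambda|}{|\lambda|^{1-1/m}\log|\lambda|}\to\infty\qquad(\lambda\in\Gamma,\ |\lambda|\to\infty).\tag{6.1}$$
Write $R_\lambda=(A-\lambda)^{-1}$. Fix $\varepsilon>0$ with $4\varepsilon$ less than the injectivity radius.

**Off-diagonal decay.** We use the conjugation method of Combes and Thomas [CT]. Let $\lambda\in\Gamma$ be large, and put $\mu=|\lambda|^{1/m}$. The spectral theorem and interpolation give
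$$\|R_\lambda\|_{L^2\to H^l}\le C\mu^l/|\operatorname{Im}\lambda|\qquad(0\le l\le m).$$
For $p\in Y$, let $\phi$ be a real function equal to $1$ on $B(p,\varepsilon/4)$ and supported in $B(p,\varepsilon/2)$, with derivatives bounded uniformly in $p$. Then
$$e^{\tau\phi}Ae^{-\tau\phi}-A=\sum_{l=1}^m\tau^lB_l,$$
where $B_l$ has order at most $m-l$ and uniformly bounded coefficients.

Take $\tau=c|\operatorname{Im}\lambda|\mu^{1-m}\le\mu$ with $c>0$ small. Then $\|\sum_l\tau^lB_lR_\lambda\|\le\frac12$, and so $\|e^{\tau\phi}R_\lambda e^{-\tau\phi}\|\le2/|\operatorname{Im}\lambda|$. By (6.1), uniformly for $d(p,p')\ge\varepsilon$,
$$\|1_{B(p,\varepsilon/4)}R_\lambda1_{B(p',\varepsilon/4)}\|\le Ce^{-\tau}=O(|\lambda|^{-\infty}).$$

Between these disjoint balls, $A^lR_\lambda A^{l'}=\lambda^{l+l'}R_\lambda$. Interior elliptic estimates therefore show that, on $\{d\ge\varepsilon\}$, the kernel of $R_\lambda$ is $O(|\lambda|^{-\infty})$ in $C_b^\infty$. The same estimates show that it is continuous in $\lambda\in\Gamma$ with values in that space.

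**Truncation.** Let $\beta(p,p')$ be a smooth function of the distance that equals $1$ for $d\le2\varepsilon$ and $0$ for $d\ge3\varepsilon$. Let $Q_\lambda$ be the operator whose kernel is $\beta$ times the kernel of $R_\lambda$. Then
$$(A-\lambda)Q_\lambda=1+E_\lambda,$$
where $E_\lambda$ has kernel $[A_p,\beta]R_\lambda(p,p')$. So $E_\lambda$ is continuous and $O(|\lambda|^{-\infty})$ in $\mathcal K_{3\varepsilon}$, and hence in $J$.

For $u\in C_c^\infty$, the distribution $Q_\lambda u$ has compact support and is smooth by elliptic regularity. Hence $Q_\lambda=R_\lambda(1+E_\lambda)$. In particular, $Q_\lambda-R_\lambda=R_\lambda E_\lambda$ is a continuous $J$-valued function on $\Gamma$, by Section 4.

The operator $Q_\lambda E_\lambda=R_\lambda(E_\lambda+E_\lambda^2)$ is $G$-invariant, and its kernel is supported in $\{d\le6\varepsilon\}$. It is $O(|\lambda|^{-\infty})$ as a map $H^{-n}\to H^n$ for every $n$. So it is $O(|\lambda|^{-\infty})$ in $\mathcal K_{6\varepsilon}$, and hence in $J$. For large $\lambda$,
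$$Q_\lambda-R_\lambda=Q_\lambda E_\lambda(1+E_\lambda)^{-1},$$
and $(1+E_\lambda)^{-1}\to1$ in $W^0$ by Lemma 1(c). Thus $Q_\lambda-R_\lambda$ is bounded in $J$ on $\Gamma$.

It follows that
$$\frac i{2\pi}\int_\Gamma g(\lambda)(R_\lambda-Q_\lambda)\,d\lambda\in J .$$
The kernel of this operator is $1-\beta$ times the kernel of $g(A)$. Since $g$ is Schwartz, $g(A)$ has a $C_b^\infty$ kernel, and $\beta$ times that kernel defines an element of $\mathcal K_{3\varepsilon}\subset J$. Hence $g(A)\in J$. ∎

## 7. Necessity in Theorems B and C

The model for this section is the theorem that only analytic functions operate in the Wiener algebra [HKKR]. To detect the size of the region of analyticity at infinity, we use ideals that control long jets along a sequence of points.

### 7.1 Test algebras

Let $V=\mathbb R$ over a point, $\mathcal H=L^2(\mathbb R)$ and $D=-i\,d/dt$. Fix a real even $\phi\in\mathcal S$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Put
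$$\tilde a=a*\phi,\qquad q(a)=\tilde a(D),\qquad\mathcal P(a,b)=ab.$$
This is the usual properly supported quantization. We have $\int\phi=1$, and all higher moments of $\phi$ vanish. By Taylor's formula, $a\mapsto\tilde a-a$ is continuous from $S^s$ to $\mathcal S$ and vanishes on polynomials.

Fix $L\ge2$ and put $\ell(\xi)=L\log(2+|\xi|)\geq 1$. Choose sequences $\xi_j\in\mathbb R$, $\nu_j\in\mathbb N$ and $0<\rho_j\le\ell(\xi_j)$ with $\rho_j/\langle\xi_j\rangle\to0$. Define
$$[h]_j=\sum_{n=1}^{\nu_j}\frac{|h^{(n)}(\xi_j)|}{n!}\rho_j^n,\qquad
\|h\|_n=\sup_\xi\,\langle\xi\rangle^n\sum_{l\le n}|h^{(l)}(\xi)|+\sup_j\,\langle\xi_j\rangle^n\frac{[h]_j}{\rho_j}.$$
Let $J$ be the Fréchet space of all $h(D)$ with $\|h\|_n<\infty$ for every $n\ge1$. We call the resulting $W$ a *test algebra*.

**Lemma 4.** *A test algebra satisfies (W1)–(W4), ($\sigma$) and ($\psi$). For $p\in\mathbb N$ and $c\in\mathbb R$, the pair $(W,\pm D^p+c)$ is geometric of order $p$. If $F$ is continuous and $F(D)\in W^s$, then $F\in S^s$ and*
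$$[F]_j\le C\rho_j\langle\xi_j\rangle^{s+4L}.\tag{7.1}$$

*Proof.* Leibniz' rule gives
$$[gh]_j\le|g(\xi_j)|\,[h]_j+[g]_j\,|h(\xi_j)|+[g]_j[h]_j.\tag{7.2}$$
Also $[h]_j\le\|h\|_1\rho_j/\langle\xi_j\rangle$. Hence $\|gh\|_n\le C_n\|g\|_n\|h\|_n$, and the norms become submultiplicative after rescaling.

Suppose that $h(D)\in J$ and $1+h(D)$ is invertible. Then $|1+h|\ge c_0>0$, and $h_1=(1+h)^{-1}-1\in\mathcal S$. For all large $j$ we have $[h]_j\le c_0/2$. The geometric series for jets at $\xi_j$ then gives
$$[h_1]_j\le\sum_{l\ge1}c_0^{-l-1}[h]_j^{\,l}\le2c_0^{-2}[h]_j .$$
For each of the finitely many remaining $j$, the quantity $[h_1]_j$ is finite. So $h_1(D)\in J$, which proves ($\psi$).

Next suppose that $\operatorname{supp}\hat h\subset[-B,B]$ and $|h(\xi)|\le\langle\xi\rangle^s$. Write $h=h*\psi$ with $\hat\psi\in C_c^\infty(-B-1,B+1)$. The Paley–Wiener estimates for $\psi$ give $|h(\xi+i\eta)|\le C\langle\xi\rangle^se^{(B+1)|\eta|}$. Cauchy's inequalities on the disc of radius $2\ell(\xi_j)$ about $\xi_j$ then yield
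$$[h]_j\le C\rho_j\langle\xi_j\rangle^{s+2(B+1)L}.\tag{7.3}$$

So the Schwartz functions with Fourier transform supported in $[-B,B]$ embed continuously in $J$. This applies to $\tilde a$ for $a\in S^{-\infty}$. It also applies to $\tilde a\tilde b-\widetilde{ab}$ for arbitrary symbols $a,b$, which gives (W3). Estimates (7.2) and (7.3) give the continuity of $S^s\times J\to J$, and hence (W2).

The operator $\phi(D)\in J$ is self-adjoint and injective, because $\phi$ is real, entire and nonzero. This completes (W1). Axiom (W4) is clear. Condition ($\sigma$) follows from $\tilde a-a\in\mathcal S$.

By (7.3), $J$ contains all convolutions with $C_c^\infty$ kernels. Also $\pm D^p+c=q(\pm\xi^p+c)$. So the pair is geometric, with $Y=\mathbb R$ and $G$ the group of translations.

Finally, if $F(D)\in W^s$, then $F=\tilde b+h$ with $b\in S^s$ and $h(D)\in J$. So $F\in S^s$, and (7.1) follows from (7.3) with $B=1$. ∎

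### 7.2 Analyticity

**Lemma 5.** *If $F$ is continuous and $F(D)\in W^s$ for every test algebra, then $F\in\mathcal L_1^s$.*

*Proof.* By Lemma 4, $F\in S^s$. Put
$$\Sigma(\xi,\rho)=\sum_{n\ge1}|F^{(n)}(\xi)|\rho^n/n!\in[0,\infty].$$

Suppose that $F$ is not real-analytic. Then there is a compact interval $I$ with $\sup_I\Sigma(\cdot,\rho)=\infty$ for every $\rho>0$. Take $\rho_j=1/j$, and choose $\xi_j\in I$ and $\nu_j$ with $[F]_j\ge1$. This contradicts (7.1) in the resulting test algebra. So $F$ is real-analytic.

Now fix $L\ge2$. We claim that
$$\Sigma(\xi,\ell(\xi))\le\langle\xi\rangle^{s+4L+1}\quad\text{for all large }|\xi|.$$
Otherwise we could choose $|\xi_j|\to\infty$, $\rho_j=\ell(\xi_j)$ and $\nu_j$ with $[F]_j>\langle\xi_j\rangle^{s+4L+1}$, again contradicting (7.1). Thus, for large $|\xi|$, the function $F$ extends to the disc $\Delta=\{|\zeta-\xi|<\ell(\xi)\}$ and is $O(\langle\xi\rangle^{s+4L+1})$ there.

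It remains to improve the exponent. Let $P$ be the Taylor polynomial of $F$ at $\xi$ of degree $n-1$. The symbol estimates give $P=O(\langle\xi\rangle^s)$ on $\Delta$, and $F-P=O(\langle\xi\rangle^{s-n/2})$ on the real diameter of $\Delta$.

In each half of $\Delta$, the harmonic measure of the diameter is at least an absolute constant $\vartheta>0$ at all points with $|\zeta-\xi|<\ell(\xi)/2$. At these points the two-constants theorem gives
$$F-P=O\big(\langle\xi\rangle^{s+4L+1-\vartheta n/2}\big).$$
Taking $n$ large, we get $F=O(\langle\xi\rangle^s)$ there. Since $L$ is arbitrary, $F\in\mathcal L_1^s$. ∎

**Corollary 6.** *Let $f$ be continuous and $p\in\mathbb N$. Suppose that $f(\pm D^p+c)\in W^{pk}$ for both signs, all $c\in\mathbb R$ and all test algebras. Then $f\in\mathcal L_p^k$.*

*Proof.* By Lemma 5, each function $F(\xi)=f(\pm\xi^p+c)$ lies in $\mathcal L_1^{pk}$. Varying $c$ shows that $f$ is real-analytic.

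Now take $c=0$, so that $f(\pm x)=F(x^{1/p})$ for $x>0$. This shows that $f\in S^k(\mathbb R)$. For large $x$, the map $z\mapsto z^{1/p}$ sends the disc $|z-x|<Lx^{1-1/p}\log x$ into the disc of radius $2L\log\xi$ about $\xi=x^{1/p}$. This gives the required extension and bound. ∎

Lemma 4, Corollary 6 and Section 6 together prove Theorem C.

### 7.3 Theorem B: (3) implies (1)

Fix $m>0$. The function $a(\eta)=\eta\langle\eta\rangle^{m-1}$ is a real elliptic classical symbol of order $m$. Since $a'\asymp\langle\eta\rangle^{m-1}$, it is a diffeomorphism of $\mathbb R$, and its inverse function is an elliptic symbol of order $1/m$.

Let $p$ be odd and $c\in\mathbb R$. Define $\gamma:\mathbb R\to\mathbb R$ by
$$a(\gamma(\xi))=\pm\xi^p+c.$$
Then $\gamma$ is a surjective real elliptic symbol of order $p/m$. The map $b\mapsto b\circ\gamma$ is multiplicative and continuous from $S^s$ to $S^{sp/m}$. If $b\circ\gamma\in\mathcal S$, then the symbol $b$ decreases rapidly, so $b\in\mathcal S$.

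Given a test algebra, define a new quantization by $q_\gamma(b)=q(b\circ\gamma)$. Keep the same ideal $J$ and the product $\mathcal P(b,b')=bb'$. By the preceding paragraph, these data again satisfy (W1)–(W4), ($\sigma$) and ($\psi$). Moreover $q_\gamma(a)=\pm D^p+c$. Statement (3) therefore gives
$$f(\pm D^p+c)\in q_\gamma(S^{mk})+J\subset q(S^{pk})+J .$$
By Corollary 6, $f\in\mathcal L_p^k$ for every odd $p$. These classes decrease with $p$, so $f\in\mathcal U^k$ by (1.1). ∎
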